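\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Df}{\mathcal D}
\newcommand{\SA}{\mathfrak S}
\newcommand{\B}{\mathfrak B}
\newcommand{\Bb}{\overline{\mathfrak B}}
\newcommand{\J}{\mathfrak J}
\newcommand{\F}{\mathbf F}
\newcommand{\Vh}{\widehat V}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cl}{cl}
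\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\title[Elliptic differential boundary problems]{Homotopy classification for families of elliptic differential boundary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the stable form of Gelfand's problem of classifying elliptic differential boundary value problems up to homotopy. The operators remain differential and of fixed order throughout the homotopies. The result holds in every order, in every dimension $n\ge2$, and for continuous families. Apart from the classes of some of the vector bundles, the complete invariant is a K-theory class on the cotangent bundle with its conormal direction complexified, modulo $\xi\mapsto-\xi$. Every first order problem is stably homotopic to a Dirac operator with a chiral boundary condition. On a ball, the index and the boundary bundles are the only invariants.
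\end{abstract}

\maketitle
\begin{center}{\footnotesize 2020 Mathematics Subject Classification: 58J32, 19K56, 35J58, 46L80}\end{center}

\section*{Introduction}

Boutet de Monvel's calculus \cite{B} owes much of its usefulness in index theory to its size. It leaves enough room to deform an elliptic boundary problem on a compact manifold $X$ until its symbol defines a class in $K(T^*X^\circ)$, from which the index can be read off. Melo, Schick and Schrohe \cite{MSS} obtained this class from the K-theory of the C$^*$-algebra of symbols and proved the index theorem for families. The same group classifies boundary problems up to stable \emph{pseudodifferential} homotopy, see Savin, Schulze and Sternin \cite{SSS}.

The question from which the subject started was a different one. Gelfand \cite{Ge} asked for the homotopy classification of elliptic \emph{differential} equations and boundary problems, and he proposed the index as one invariant to be computed. The deformations of Atiyah and Bott \cite{AB1} and of Boutet de Monvel do not answer this question, because they leave the class of differential operators. The symbols of differential operators of order $m$ form a finite-dimensional space at each point, so they cannot approximate a given continuous homotopy.

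Homotopies of differential systems have been studied for special classes, beginning with the work of Bojarski \cite{Bo} in the plane. Prokhorova \cite{P} classified families of first order self-adjoint problems on surfaces, and Ivanov \cite{I} proved index theorems for first order self-adjoint problems in higher dimensions. The parity of differential symbols, and with it the projectivized cotangent bundle, appears in the work of Gilkey \cite{Gi} and of Savin and Sternin \cite{SS} on eta invariants. We know of no earlier classification by differential homotopies in general order and dimension.

In this article we give the stable classification. As in \cite{MSS}, let $Z\to Y$ be a bundle of compact manifolds with boundary. We consider fiberwise differential operators of order $m$ between complex vector bundles $E$ and $F$, with differential boundary operators of orders $k=0,\dots,m-1$ taking values in bundles $G_k$. Let $\Ell_m(Z)$ be the Grothendieck group of homotopy classes of such elliptic problems. The space which governs this group is
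\[
\Vh=T^*Z\cup(T^*\partial Z\times\C)\subset T^*Z\otimes\C .
\]
It arises from the fiberwise cotangent bundle by letting the conormal variable become complex over the boundary, and it carries the involution $\xi\mapsto-\xi$. Our main result, Theorem~\ref{main}, is an isomorphism
\begin{equation}\label{intro}
\Ell_m(Z)\cong
\begin{cases}
K_{\Z/2}(\Vh)\oplus K(\partial Z)^{m-1},&m\text{ odd},\\
K(\Vh/\pm)\oplus K(Z)\oplus K(\partial Z)^{m-1},&m\text{ even}.
\end{cases}
\end{equation}
The summands after the first record $E$ and $G_1,\dots,G_{m-1}$. The half of $\Vh$ on which the conormal variable has nonnegative imaginary part is a copy of $T^*Z^\circ$. Restriction to it recovers the class used in \cite{MSS}, see Proposition~\ref{index}. The restriction loses information: on a solid torus there are second order problems which are distinguished by torsion invariants that the usual symbol class does not see.

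Two consequences can be stated without K-theory. Every elliptic problem of order one is stably homotopic, through such problems, to a Dirac operator with a chiral boundary condition (Theorem~\ref{dirac}). On a ball, two problems of the same order are stably homotopic if and only if they have the same index and stably isomorphic bundles $G_k$ (Corollary~\ref{ball}). We stress that the classification is stable. We do not classify problems on bundles of a fixed rank.

The proof has two parts. First we show that the differential problems of order $m$, together with the inverse of a single one, generate all of Boutet de Monvel's symbols whose interior part has the right parity. No symmetry survives in the singular Green, trace and potential parts. The linearization trick of Higman \cite{H}, used by Atiyah and Bott \cite{AB2} for polynomial loops, then turns every homotopy of such symbols into a homotopy of differential problems of order $m$. Second, we compute the K-theory of this smaller symbol algebra. Here we follow the strategy of \cite{MNS,MSS} and compare it with a topological model. The algebra $\B$ which we use for this purpose is a symmetric version of one studied by Aastrup, Nest and Schrohe \cite{ANS}.

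The paper is organized as follows. Section~\ref{sec1} introduces the problems and their symbol algebra, and Section~\ref{sec2} contains the linearization. In Section~\ref{sec3} we prove \eqref{intro} and relate it to the families index. Section~\ref{sec4} treats Dirac operators and Section~\ref{sec5} the examples. An appendix collects the facts on relative K-theory that we need.

\section{Differential boundary problems and their symbols}\label{sec1}

Let $X$ be a compact manifold of dimension $n\ge2$ with possibly empty boundary, and let $Z\to Y$ be a bundle with fiber $X$ over a compact Hausdorff space. By \cite[Appendix A]{MSS} we may assume that the fibers carry a collar with normal coordinate $x_n$. We choose a continuous family of metrics which are products on the collar. We write $V=T^*Z$ and $V'=T^*\partial Z$ for the fiberwise cotangent bundles, so that $V|_{\partial Z}=V'\oplus\R\nu$ with $\nu=dx_n$. The sphere bundle of $V$ is $S(V)$, and $\Vb=V\cup S(V)$ is the radial compactification. K-theory of spaces has compact supports.

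\begin{definition}
A \emph{boundary problem of order $m\ge1$} is a continuous family $A=(P;B_0,\dots,B_{m-1})$ of fiberwise operators
\[
P\colon C^\infty(Z,E)\to C^\infty(Z,F),\qquad B_k\colon C^\infty(Z,E)\to C^\infty(\partial Z,G_k).
\]
Here $P$ is differential of order $\le m$, and $B_k$ is a differential operator of order $\le k$ followed by restriction to the boundary. The bundles $G_k$ may be zero. We call $\F=(F,G_0,\dots,G_{m-1})$ the \emph{target} of $A$ and put $G=\bigoplus G_k$.
\end{definition}

Let $p$ and $b_k$ be the principal symbols, which are homogeneous polynomials of degrees $m$ and $k$. Write $D_t=-i\partial_t$ and $\ev u=u(0)$. The boundary symbol at $\xi'\in S(V')$ is
\begin{gather*}
\gamma_A(\xi')\colon H^m(\R_+)\otimes E\longrightarrow (L^2(\R_+)\otimes F)\oplus G,\\
u\longmapsto\bigl(p(\xi'+\nu D_t)u,\ (\ev b_k(\xi'+\nu D_t)u)_k\bigr).
\end{gather*}
The problem is \emph{elliptic} if $p$ is invertible on $S(V)$ and $\gamma_A$ is invertible on $S(V')$. The latter is the condition of Lopatinski and Shapiro.

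\begin{definition}
Two elliptic problems of order $m$ are \emph{homotopic} if, after isomorphisms of $E$, $F$ and the individual $G_k$, they are joined by a path of elliptic problems of order $m$. We denote by $\Ell_m(Z)$ the Grothendieck group of homotopy classes under direct sum. Problems with the same class in it are \emph{stably homotopic}.
\end{definition}

Lower order terms form a linear space, and ellipticity is an open condition. Continuous bundles and coefficients can be approximated by fiberwise smooth ones. Hence we may identify a problem with its principal symbols and allow these to have continuous coefficients.

A \emph{Dirac problem} consists of Hermitian bundles $E,F$, a linear symbol $\cl\colon V\to\Hom(E,F)$ which is unitary on $S(V)$, and a self-adjoint involution $Q$ of $E|_{\partial Z}$ which anticommutes with
\[
J(\xi')=i\cl(\nu)^*\cl(\xi'),\qquad \xi'\in V'.
\]
The boundary condition is the projection $B=(1+Q)/2$ onto $G_0=\ker(Q-1)$. We put $\Gamma=-i\cl(\nu)Q$. Giving $(\cl,\Gamma)$ is the same as giving a graded Clifford module $E\oplus F$ for $V$, together with an extension to a graded Clifford module for $V\oplus\R$ over $\partial Z$.

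\begin{lemma}\label{bag}
For $\mu\ge0$, $(\xi',\mu)\ne0$ and $j\ge0$, the operator
\[
\bigl(\cl(\xi'+\nu D_t)+\mu\Gamma,\ B\ev\bigr)\colon H^{j+1}(\R_+)\otimes E\to (H^j(\R_+)\otimes F)\oplus G_0
\]
is invertible. In particular, Dirac problems are elliptic.
\end{lemma}

\begin{proof}
Multiplication by $i\cl(\nu)^*$ turns the first component into $\partial_t+J+\mu Q$. The matrix $J+\mu Q$ is self-adjoint and traceless, with square $\lambda^2=|\xi'|^2+\mu^2$. So the first component is onto, and its kernel is $e^{-\lambda t}E_+$, where $E_+$ is the eigenspace for $\lambda>0$. Both $E_+$ and $G_0$ have half the rank of $E$. If $v\in E_+$ and $Bv=0$, then $\lambda|v|^2=\langle(J+\mu Q)v,v\rangle=-\mu|v|^2$, whence $v=0$.
\end{proof}

We shall stabilize with one particular problem. Let $D=d+d^*$ act on $E_c=\Lambda^*V\otimes\C$, so that $\cl(\xi)=i(\xi\wedge{}-\iota_\xi)$. Let $B$ be the projection onto $G_c=\nu\wedge\Lambda^*V'\otimes\C$. This is a Dirac problem. By Lemma~\ref{bag},
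\[
C_m=(D^m;\,B,\,BD,\dots,BD^{m-1})
\]
is elliptic of order $m$, with target $\F_c=(E_c,G_c,\dots,G_c)$.

Next we introduce the symbol algebra. For $a\in C(\R\cup\{\infty\})$ let $W(a)$ be the compression of $a(D_t)$ to $L^2(\R_+)$. These operators generate the Toeplitz algebra $\T$, and the symbol map $s\colon W(a)\mapsto a$ has the compact operators $\Kc$ as its kernel. The operator $\Lambda=1-iD_t$ is an isomorphism $H^{j+1}(\R_+)\to H^j(\R_+)$. The first component of $\gamma_A(\xi')\Lambda^{-m}$ is $W(a)$ with
\begin{equation}\label{omega}
a(\tau)=\frac{p(\xi'+\tau\nu)}{(1-i\tau)^m}=\omega(\tau)^m\sigma_A(\xi'+\tau\nu),\qquad \omega(\tau)=\frac{1+i\tau}{\sqrt{1+\tau^2}} .
\end{equation}
Here $\sigma_A=p|_{S(V)}$, and functions on $S(V)$ are extended homogeneously of degree $0$.

Put $H=L^2(\R_+)\oplus L^2(\R_+)\oplus\C^m$ and $\T_H=M_2(\T)+\Kc(H)$. The first summand of $H$ will serve for the source of a problem and the others for its target. Let $\varepsilon=\diag((-1)^m,1)$ and $\Omega=\diag(\omega^m,1)$. A superscript $\varepsilon$ will indicate $M_2$-valued functions with $f(-\xi)=\varepsilon f(\xi)\varepsilon$.

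\begin{definition}
Let $\SA$ be the C$^*$-algebra of pairs $(f,T)$ in $C(S(V),M_2)^\varepsilon\oplus C(S(V'),\T_H)$ such that
\[
s(T(\xi'))(\tau)=\Omega(\tau)^{-1}f(\xi'+\tau\nu)\Omega(\tau).
\]
\end{definition}

Since $\Omega(-\infty)=\varepsilon\Omega(+\infty)$, the right hand side has equal limits at $\tau=\pm\infty$ for every $f\in C(S(V),M_2)^\varepsilon$.

The algebra $\J_0=C(Z)$ acts by multiplication on the source summand, and $\J_1=C(Z)\oplus C(\partial Z)^m$ acts on the target summands. This gives homomorphisms $\alpha\colon\J_0\to\SA$ and $\beta\colon\J_1\to\SA$ with $\alpha(1)+\beta(1)=1$. If $E$ and $\F$ are given by projections $e_0\in M_N(\J_0)$ and $e_1\in M_N(\J_1)$, we set
\[
\Sy(E,\F)=\beta(e_1)M_N(\SA)\alpha(e_0),\qquad \End(\F)=\beta(e_1)M_N(\SA)\beta(e_1).
\]
An element of $\Sy(E,\F)$, called a \emph{formal symbol}, is thus a pair $(\sigma,T)$. Here $\sigma$ is a section of $\Hom(E,F)$ over $S(V)$ of parity $(-1)^m$, and $T$ is a family of operators $L^2(\R_+)\otimes E\to(L^2(\R_+)\otimes F)\oplus G$ with Toeplitz symbol $\omega^m\sigma$. We call it \emph{elliptic} if $\sigma$ and $T$ are pointwise invertible. It then has an inverse in $\alpha(e_0)M_N(\SA)\beta(e_1)$.

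By \eqref{omega}, a boundary problem $A$ has the formal symbol $(\sigma_A,\gamma_A\Lambda^{-m})$, which determines $p$ and the $b_k$. These \emph{differential} symbols form a linear subspace $\Df(E,\F)\subset\Sy(E,\F)$, which is stable under composition with bundle maps of the source and of the target. We write $c$ for the symbol of $C_m$.

\section{Linearization}\label{sec2}

\begin{proposition}\label{dense}
The elements $ac^{-1}$, $a\in\Df(E_c,\F_c)$, generate a dense subalgebra of $\End(\F_c)$.
\end{proposition}

\begin{proof}
Let $\G$ be the closed algebra which they generate. If $e$ is a tuple of bundle endomorphisms of the components of $\F_c$, then $ec$ is differential, so $e\in\G$. In particular $\G$ is a $C(Z)$-module. The norm of an element of $\End(\F_c)$ is the supremum of its norms over the points $z\in Z$, and these depend upper semicontinuously on $z$. By a partition of unity it suffices to prove density over each point. So we fix $z$, and from now on $\G$ denotes the closed algebra generated over $z$.

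The elements of $\G$ are block matrices, indexed by $L,0,\dots,m-1$, where $L$ stands for the interior component. Since $\G$ contains all constant block diagonal matrices, a scalar entry of an element of $\G$ can be isolated and moved to any position in its block. Let $\G_{ij}$ be the space of scalar entries of the $(i,j)$ blocks. Then $\G_{ij}\G_{jk}\subset\G_{ik}$.

\emph{Step} 1. Let $q(\xi)$ be any matrix depending linearly on $\xi$, and let $a=(q\cl^{m-1};0)$. The interior symbol of $ac^{-1}$ is $q(\xi)\cl(\xi)$. As $\cl(\xi)1=i\xi$, we obtain all products $\xi_i\xi_j$ as entries. By the Stone--Weierstrass theorem, the interior symbols of $\G$ are dense in the even functions. This settles the case of an interior point $z$.

For $z\in\partial Z$ put $S'=S(V'_z)$. It remains to show that $\G$ contains all continuous functions on $S'$ with values in the compact operators. We write $D$ also for $\cl(\xi'+\nu D_t)$, so that $D^2=1-\partial_t^2$. Let $(R,\Pi)$ be the inverse of $(D,B\ev)$. Then $\Pi g=e^{-t}(1+J(\xi'))g$, and
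\begin{equation}\label{inverse}
\gamma_{C_m}^{-1}(f,g_0,\dots,g_{m-1})=R^mf+\sum_{k}R^k\Pi g_k .
\end{equation}
Put $l=m-1$. The operator $D^l$ maps \eqref{inverse} to $Rf+\Pi g_l$. Use the interior operators $qD^l$ and the boundary operators $e\ev D^l$, with $e\colon E_c\to G_c$ arbitrary. We find that the entries of
\[
qR,\qquad q\Pi,\qquad \ev R,\qquad \ev\Pi
\]
are boundary symbols of elements of $\G_{LL}$, $\G_{Ll}$, $\G_{lL}$ and $\G_{ll}$, respectively.

\emph{Step} 2. We have $\ev\Pi=1+J(\xi')$ and $J(\xi')\nu=-i\xi'$. So $\G_{ll}$ contains the constants and the coordinates of $\xi'$, and $\G_{ll}=C(S')$. Therefore $\G_{il}$ and $\G_{li}$ are closed $C(S')$-modules for every $i$. To see that such a module contains all continuous functions, it suffices to show that its values at each $\xi_0'\in S'$ are dense.

\emph{Step} 3. Fix $\xi'_0$ and take $q(\xi)=\langle\xi,\xi_0'\rangle$, so that $q(\xi_0'+\nu D_t)=1$. By Step 1, the entries of $R^j\Pi$, $j\ge0$, are values of $\G_{Ll}$ at $\xi_0'$. By \eqref{inverse} for the order $2k$, the ranges of $R^j\Pi$, $j<2k$, span the $L^2$-kernel of $D^{2k}=(1-\partial_t^2)^k$. This kernel consists of $e^{-t}$ times the polynomials of degree $<k$. Since $e^{-t}\C[t]$ is dense in $L^2(\R_+)$, we get $\G_{Ll}=C(S',L^2(\R_+))$.

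Likewise the entries of $\ev R^j$, $j\ge1$, are values of $\G_{lL}$. Suppose that $\ev R^jf=0$ for all $j\ge1$. If $g$ belongs to the $L^2$-kernel of $D^{2k}$, integration by parts gives
\[
\langle f,g\rangle=\langle Rf,Dg\rangle=\dots=\langle R^{2k}f,D^{2k}g\rangle=0 .
\]
Hence $f=0$. So these functionals span a dense subspace, and $\G_{lL}=C(S',L^2(\R_+)^*)$.

\emph{Step} 4. Let $k<l$. The boundary operators $(\xi'_j)^{l-k}B\ev D^k$ have order $l$ and map \eqref{inverse} to $(\xi_j')^{l-k}g_k$. The functions $(\xi_j')^{l-k}$ have no common zero on $S'$, so $\G_{lk}=C(S')$.

The boundary operators $e\ev D^k$ of order $k$ show that the entries of $\ev R^{m-k}$ belong to $\G_{kL}$. This operator is nonzero at each $\xi'$. Indeed, choose $u\in C_c^\infty([0,\infty))\otimes E_c$ with $0\ne u(0)\in\ker B$ and $\ev D^ju=0$ for $0<j<m-k$; then $u=R^{m-k}D^{m-k}u$. By Step 3, the elements of $\G_{kL}\G_{Ll}$ have no common zero, and so $\G_{kl}=C(S')$.

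Finally, the products $\G_{il}\G_{lj}$ span a dense subspace of the compact operator valued functions in the $(i,j)$ block, for all $i$ and $j$.
\end{proof}

We can now deform formal symbols into differential ones. Let $I^j$ be the closed unit ball in $\R^j$, with $I^0$ a point.

\begin{theorem}\label{lin}
Let $(x_t)_{t\in I^j}$ be a continuous family of elliptic elements of $\Sy(E,\F)$ which are differential for $t\in\partial I^j$. Then, for some $k$, the family $x_t\oplus c^{\oplus k}$ is homotopic through elliptic families to a family of differential symbols. The homotopy stays differential for $t\in\partial I^j$.
\end{theorem}

\begin{proof}
By a \emph{word} we mean a product
\[
w=a_0c^{-1}a_1c^{-1}\cdots c^{-1}a_r,\qquad r\ge1,
\]
with $a_0\in\Df(E_c,\F)$, $a_r\in\Df(E,\F_c)$ and the other factors $a_i$ in $\Df(E_c,\F_c)$. The words span a dense subspace of $\Sy(E,\F)$. To see this, note that all bundles of $C_m$ have positive rank. So there are bundle maps $\pi_i\colon\F_c\to\F$, $\iota_i\colon\F\to\F_c$, $\pi'_h\colon E_c\to E$ and $\iota_h'\colon E\to E_c$ with $\sum\pi_i\iota_i=1$ and $\sum\pi_h'\iota_h'=1$. Then
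\[
x=\sum_{i,h}\pi_i\,(\iota_ix\pi_h'c^{-1})\,c\,\iota_h',
\]
and Proposition~\ref{dense} applies to the brackets.

Each word has the form $uN^{-1}v$. Here $u=(a_0,0,\dots,0)$, the column $v$ is $(0,\dots,0,a_r)$, and $N$ is the $r\times r$ matrix with $c$ on the diagonal and $-a_1,\dots,-a_{r-1}$ just above it.

Extend $x_t|_{\partial I^j}$ radially to a family $y_t\in\Df(E,\F)$, which need not be elliptic; for $j=0$ take $y_t=0$. We approximate $x_t-y_t$ uniformly by a finite sum $\sum\varphi_i(t)w_i$ of words, with continuous functions $\varphi_i$ vanishing on $\partial I^j$. Taking direct sums, we write this sum as $u_tN^{-1}v$. The matrices $u_t$, $v$ and $N$ are differential, $u_t=0$ on $\partial I^j$, and $N$ is upper triangular with diagonal $c^{\oplus k}$. If the approximation is good enough, the segment from $x_t$ to $x_t'=y_t+u_tN^{-1}v$ consists of elliptic symbols. Now
\[
\begin{pmatrix}y_t&-u_t\\ v&N\end{pmatrix}
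=\begin{pmatrix}1&-u_tN^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}x_t'&0\\0&N\end{pmatrix}
\begin{pmatrix}1&0\\N^{-1}v&1\end{pmatrix}.
\]
The left hand side is a differential symbol of order $m$, and the right hand side shows that it is elliptic. Scale the off-diagonal entries of the two outer factors to zero, then those of $N$, and then move $x'_t$ linearly to $x_t$. For $t\in\partial I^j$, every stage is a block triangular matrix of differential symbols.
\end{proof}

Let $\Phi(\SA)$ be the Grothendieck group of homotopy classes of elliptic formal symbols.

\begin{corollary}\label{formal}
The symbol map $\Ell_m(Z)\to\Phi(\SA)$ is an isomorphism. Two problems are stably homotopic if and only if they become homotopic after addition of sufficiently many copies of $C_m$.
\end{corollary}

\begin{proof}
Theorem~\ref{lin} with $j=0$ gives surjectivity. Suppose that $A$ and $A'$ have the same class in $\Phi(\SA)$. By Lemma~\ref{triples}(a), their symbols are formally homotopic after addition of a multiple of $c$. Theorem~\ref{lin} with $j=1$ makes this homotopy differential, at the cost of further copies of $c$.
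\end{proof}

\section{K-theory of the symbol algebra and the classification theorem}\label{sec3}

Recall that $\Vh=V\cup\{\xi'+\tau\nu:\xi'\in V',\ \tau\in\C\}$. For $U=V$ or $U=\Vh$ put
\[
K^*_{(m)}(U)=K_*(C_0(U,M_2)^\varepsilon)=
\begin{cases}K^*_{\Z/2}(U),&m\text{ odd},\\ K^*(U/\pm),&m\text{ even}.\end{cases}
\]
For odd $m$ we have used that $C_0(U,M_2)^\varepsilon$ is the crossed product $C_0(U)\rtimes\Z/2$.

We extend the symbols from the spheres to the balls. With $\langle\xi'\rangle=(1+|\xi'|^2)^{1/2}$, the map
\[
\kappa(\xi',\tau)=\xi'+\langle\xi'\rangle\tau\nu
\]
is a homeomorphism $V'\times\R\to V|_{\partial Z}$. It extends continuously to $\overline{V'}\times[-\infty,\infty]\to\Vb|_{\partial Z}$. For $\xi'\in S(V')$ its value is the point at infinity in the direction $\xi'+\tau\nu$, and for $\tau=\pm\infty$ it is the one in the direction $\pm\nu$.

Let $\Bb$ be the C$^*$-algebra of pairs $(f,T)\in C(\Vb,M_2)^\varepsilon\oplus C(\overline{V'},\T_H)$ with
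\begin{equation}\label{compat}
s(T(\xi'))(\tau)=\Omega(\tau)^{-1}f(\kappa(\xi',\tau))\Omega(\tau).
\end{equation}
Applying $W$ to the right hand side produces a $T$ for every $f$. Hence we have exact sequences
\begin{gather}
0\longrightarrow C(\overline{V'},\Kc(H))\longrightarrow\Bb\longrightarrow C(\Vb,M_2)^\varepsilon\longrightarrow0,\label{ext1}\\
0\longrightarrow\B\longrightarrow\Bb\longrightarrow\SA\longrightarrow0.\label{ext2}
\end{gather}
The second is given by restriction to infinity, and it defines the ideal $\B$. The homomorphisms $\alpha$ and $\beta$ lift to $\Bb$ by the same formulas.

\begin{proposition}\label{KB}
There is a canonical isomorphism $K_*(\B)\cong K^*_{(m)}(\Vh)$.
\end{proposition}

\begin{proof}
Let $\Bb'$ consist of the triples $(f,h,T)$, where $f$ and $T$ are as before, $(h_\mu)_{0\le\mu\le1}$ is a path in $C(\Vb|_{\partial Z},M_2)$ with $h_0=f|_{\partial Z}$, and \eqref{compat} holds with $h_1$ in place of $f$. Let $\B'$ be the ideal of triples which vanish at infinity. Constant paths embed $\Bb$ in $\Bb'$ and $\B$ in $\B'$.

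The component $T$ of an element of $\B'$ ranges over $C_0(V')\otimes\T_{H,0}$, where $\T_{H,0}$ is the ideal of operators whose symbol vanishes at $\tau=\infty$. The symbol map from this algebra to $C_0(V|_{\partial Z},M_2)$ is onto. So the Mayer--Vietoris sequences and the five lemma show that $\B\to\B'$ induces an isomorphism in K-theory.

The algebra $\T_{H,0}$ is Morita equivalent to the reduced Toeplitz algebra. By Cuntz's form of Bott periodicity \cite{C}, the tensor product of the latter with any C$^*$-algebra has trivial K-theory. Thus the ideal $\mathfrak I\subset\B'$ defined by $T=0$ has the same K-theory as $\B'$. Putting $\operatorname{Im}\tau=\mu/(1-\mu)$, we may regard an element of $\mathfrak I$ as a $C_0$-function on
\[
V^+=V\cup\{\xi'+\tau\nu:\operatorname{Im}\tau\ge0\}
\]
which is symmetric on $V$. It has a unique symmetric extension to $\Vh$. So $\mathfrak I=C_0(\Vh,M_2)^\varepsilon$.
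\end{proof}

\begin{definition}
Let $A$ be an elliptic problem of order $m$. Its symbol is an isomorphism modulo $\B$ between two projective $\Bb$-modules. We denote its relative class by
\[
\chi(A)\in K_0(\B)=K_{(m)}(\Vh).
\]
We put $\rho(A)=([G_1],\dots,[G_{m-1}])$ for odd $m$ and $\rho(A)=([E],[G_1],\dots,[G_{m-1}])$ for even $m$.
\end{definition}

\begin{theorem}\label{main}
For every $m\ge1$, the map $(\chi,\rho)$ is an isomorphism
\[
\Ell_m(Z)\longrightarrow
\begin{cases}
K_{\Z/2}(\Vh)\oplus K(\partial Z)^{m-1},&m\text{ odd},\\
K(\Vh/\pm)\oplus K(Z)\oplus K(\partial Z)^{m-1},&m\text{ even}.
\end{cases}
\]
In particular, two elliptic problems have the same $\chi$ and $\rho$ if and only if, for some $k$, their direct sums with $k$ copies of $C_m$ are homotopic through elliptic differential problems of order $m$.
\end{theorem}

\begin{proof}
Decompose $\J_0\oplus\J_1=\J'\oplus\J''$. For odd $m$ let $\J'$ consist of the summands belonging to $E$, $F$ and $G_0$, and for even $m$ of those belonging to $F$ and $G_0$. Then $\rho$ records the classes in $K_0(\J'')$.

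We claim that $\J'\to\Bb$ induces an isomorphism in K-theory. It maps the ideal $C(\partial Z)$ belonging to $G_0$ into the ideal of \eqref{ext1}, as the corner of a rank one projection. This is a K-theory isomorphism, because $\overline{V'}$ retracts onto $\partial Z$. The quotient in \eqref{ext1} is homotopy equivalent to its restriction to the zero section. That restriction is $C(Z)\oplus C(Z)$ for odd $m$ and $M_2(C(Z))$ for even $m$. In both cases $\J'/C(\partial Z)$ maps to it by a K-theory isomorphism. The five lemma proves the claim.

It follows that
\[
\alpha_*-\beta_*\colon K_i(\J_0)\oplus K_i(\J_1)\longrightarrow K_i(\Bb),\qquad i=0,1,
\]
is onto, and that its kernel projects isomorphically onto $K_i(\J'')$. Let $M(\Bb)$ and $M(\SA)$ be the double mapping cylinders of $\alpha$ and $\beta$, see the appendix. By Lemma~\ref{triples}(b), the composition
\[
K_i(M(\Bb))\longrightarrow K_i(M(\SA))\longrightarrow K_i(\J'')
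\]
is an isomorphism for $i=0,1$. Lemma~\ref{triples}(c) therefore yields an exact sequence
\[
0\longrightarrow K_0(M(\Bb))\longrightarrow K_0(M(\SA))\stackrel{\chi}{\longrightarrow}K_0(\B)\longrightarrow0,
\]
which is split by $\rho$. By Lemma~\ref{triples}(a) and Corollary~\ref{formal}, the middle group is $\Phi(\SA)=\Ell_m(Z)$. Proposition~\ref{KB} completes the proof.
\end{proof}

We now compare $\chi$ with the pseudodifferential invariant. The complement of the open subset $T^*Z^\circ$ in $V^+$ is $V|_{\partial Z}\times[0,\infty)$, so $K(V^+)=K(T^*Z^\circ)$. Let
\[
r\colon K_{(m)}(\Vh)\longrightarrow K(T^*Z^\circ)
\]
be restriction to $V^+$. By the proof of Proposition~\ref{KB}, it is induced by dropping the symmetry condition on $f$ in the definition of $\B$. With or without this condition, the elements with $f=0$ form the ideal $C_0(V',\Kc(H))$. We obtain a commutative diagram with exact rows
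\begin{equation}\label{ladder}
\begin{array}{ccccccccc}
K^{-1}_{(m)}(V)&\to&K(V')&\to&K_{(m)}(\Vh)&\to&K_{(m)}(V)&\to&K^1(V')\\
\downarrow&&\|&&\downarrow\rlap{$\scriptstyle r$}&&\downarrow&&\|\\
K^{-1}(V)&\to&K(V')&\to&K(T^*Z^\circ)&\to&K(V)&\to&K^1(V').
\end{array}
\end{equation}
The image of $\chi(A)$ in $K_{(m)}(V)$ is the class of the interior symbol. Up to sign, the two outer maps of the lower row are restriction to $V'\times\R$ followed by the Bott isomorphism.

Two problems $A$ and $A'$ between the same bundles give an elliptic endomorphism $A'A^{-1}$, where $A^{-1}$ is a parametrix. After reduction of orders on the boundary, this is a family of order and class zero in Boutet de Monvel's calculus. So the index theorem of \cite{MSS} applies to it.

\begin{proposition}\label{index}
The class in $K(T^*Z^\circ)$ which \cite{MSS} assigns to $A'A^{-1}$ is $r\chi(A')-r\chi(A)$. Consequently
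\[
\ind A'-\ind A=\ind_t\bigl(r\chi(A')-r\chi(A)\bigr)\in K(Y),
\]
where $\ind_t$ is the topological index of Atiyah and Singer.
\end{proposition}

\begin{proof}
The symbol $x$ of $A'A^{-1}$ is an invertible element of $\End(\F)$, and $\chi(A')-\chi(A)$ is the image of $[x]$ under the index map of \eqref{ext2}. Cut \eqref{ext2} down by $\beta(1)$, so that $\Omega$ disappears, and drop the condition that $f$ be even. The quotient of the resulting extension contains the symbol algebra $\mathfrak A/\mathfrak K$ of \cite{MSS}, and the index map sends $[x]$ to $r\chi(A')-r\chi(A)$.

Let $\sim$ collapse each fiber over $\partial Z$ to a point. By \cite[Sections 2--4]{MSS}, the class $[x]\in K_1(\mathfrak A/\mathfrak K)$ comes from the subalgebra $C(S(V)/\!\sim)$. Its image in $K(T^*Z^\circ)$ is defined there by the index map of
\[
0\longrightarrow C_0(T^*Z^\circ)\longrightarrow C(\Vb/\!\sim)\longrightarrow C(S(V)/\!\sim)\longrightarrow0 .
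\]
This extension embeds in ours: send a function $f$ to $(f,T)$, where $T$ is the boundary value of $f$ acting as a scalar on $L^2(\R_+)$. The assertion follows from the naturality of the index map.
\end{proof}

\section{Dirac operators}\label{sec4}

Let $U$ be a Euclidean vector bundle over a compact space, with $\Z/2$ acting by $-1$. Let $\mathcal M^*(U)$ be the K-theory of the category of bundles of graded complex Clifford modules for $U$. Clifford multiplication induces an isomorphism
\begin{equation}\label{karoubi}
\mathcal M^*(U)\cong K^*_{\Z/2}(U).
\end{equation}
This is a case of the equivariant Thom isomorphism of Karoubi \cite{K2} and Kasparov \cite[\S5]{Ka}, which identifies $K_{\Z/2}^*(U)$ with the graded equivariant K-theory of the Clifford algebra bundle. Indeed, the generator of $\Z/2$ acts by the grading automorphism. Its product with the grading of a module is therefore Clifford linear, and using this product as a new grading gives $\mathcal M^*(U)$.

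Let $\mathcal M(Z,\partial Z)$ be the Grothendieck group of Dirac problems, with homotopies through Dirac problems.

\begin{theorem}\label{dirac}
The natural map $\mathcal M(Z,\partial Z)\to\Ell_1(Z)$ is an isomorphism. In particular, for each elliptic problem $A$ of order one there is a Dirac problem $A'$ such that $A\oplus A'$ is homotopic to a Dirac problem through elliptic problems of order one.
\end{theorem}

\begin{proof}
A Dirac problem defines an odd symbol on $\Vh$, which equals $\cl$ on $V$ and
\begin{equation}\label{cliff}
\cl(\xi'+\nu\operatorname{Re}\tau)+\Gamma\operatorname{Im}\tau
\end{equation}
over the boundary. It is invertible off the zero section, so we get a map $\mathcal M(Z,\partial Z)\to K_{\Z/2}(\Vh)$.

\emph{Step} 1. This map is an isomorphism. The space $\Vh$ is the union of $V$ and $V|_{\partial Z}\oplus\R$ along $V|_{\partial Z}$. Correspondingly, a Dirac problem is glued from Clifford modules for the first two bundles by an isomorphism of their restrictions to the third. Every module for the third bundle is a summand of a restricted one, from either side. So gluing gives the exact Mayer--Vietoris sequence
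\begin{multline*}
\mathcal M^{-1}(V)\oplus\mathcal M^{-1}(V|_{\partial Z}\oplus\R)\to\mathcal M^{-1}(V|_{\partial Z})\to\mathcal M(Z,\partial Z)\\
\to\mathcal M(V)\oplus\mathcal M(V|_{\partial Z}\oplus\R)\to\mathcal M(V|_{\partial Z}).
\end{multline*}
Clifford multiplication is compatible with restriction and gluing, and so maps this sequence to the Mayer--Vietoris sequence of $\Vh$. Now apply \eqref{karoubi} and the five lemma.

\emph{Step} 2. For a Dirac problem $A$, the class of \eqref{cliff} is $\chi(A)$. To see this, we lift the symbol of $A$ to the algebra $\Bb'$ from the proof of Proposition~\ref{KB} by
\begin{gather*}
f=\frac{\cl(\xi)}{\langle\xi\rangle},\qquad h_\mu=\frac{\cl(\xi)+\mu\Gamma}{\langle\xi\rangle},\\
T(\xi')=\Bigl(\cl\Bigl(\frac{\xi'}{\langle\xi'\rangle}+\nu D_t\Bigr)+\frac{\Gamma}{\langle\xi'\rangle},\ B\ev\Bigr)\Lambda^{-1}.
\end{gather*}
The compatibility condition holds because $\langle\kappa(\xi',\tau)\rangle=\langle\xi'\rangle\sqrt{1+\tau^2}$. By Lemma~\ref{bag}, $T$ is invertible on all of $\overline{V'}$. So this lift is invertible modulo the smaller ideal $\mathfrak I=C_0(\Vh,M_2)^\varepsilon$. Its relative class in $K_0(\mathfrak I)$ is therefore $\chi(A)$. This class is represented by $(f,h)$, which agrees with \eqref{cliff} up to a positive factor and a reparametrization of $\operatorname{Im}\tau$.

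Theorem~\ref{main} for $m=1$ now gives the isomorphism. The last assertion follows from Corollary~\ref{formal}, since $C_1$ is a Dirac problem.
\end{proof}

This also tells us which part of the pseudodifferential K-theory is reached by differential problems.

\begin{corollary}
For $x\in K(T^*Z^\circ)$ the following are equivalent:
\begin{enumerate}
\item $x=r\chi(A)$ for an elliptic differential problem $A$ of some order;
\item the image of $x$ in $K(T^*Z)$ is the symbol class of a Dirac operator;
\item $x=r\chi(A)$ for a Dirac problem $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Reversing the grading of a Clifford module changes the sign of its non-equivariant class. So the classes in (2) and in (3) form groups. For either parity of $m$, the map $K_{(m)}(V)\to K(V)$ factors through $K_{\Z/2}(V)=\mathcal M(V)$. Hence (1) implies (2). If (2) holds, a chase in \eqref{ladder} with $m=1$ shows that $x$ is in the image of $r$, and Theorem~\ref{dirac} gives (3). Clearly (3) implies (1).
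\end{proof}

\section{The ball and the solid torus}\label{sec5}

In this section $Y$ is a point. We use the following values. By \eqref{karoubi}, $K^1_{\Z/2}(\R^n)=0$, and $K_{\Z/2}(\R^n)$ is freely generated by the irreducible graded Clifford modules. There is one of these for odd $n$. For even $n$ there are two, and they map to the two generators of $K(\R^n)$.

The space $\R^n/\pm$ is the open cone on $\R P^{n-1}$. So, by \cite{A}, $K^1(\R^n/\pm)=\widetilde K(\R P^{n-1})$ is cyclic of order $2^{\lfloor(n-1)/2\rfloor}$. It is generated by $[L]-1$, where $L$ is the complexified tautological bundle. The group $K(\R^n/\pm)$ vanishes for odd $n$. For even $n$ it is infinite cyclic and injects into $K(\R^n)$.

\begin{corollary}\label{ball}
Let $X$ be the ball of dimension $n\ge2$. Two elliptic problems of order $m$ on $X$ are stably homotopic if and only if they have the same index and the same classes $[G_0],\dots,[G_{m-1}]\in K(S^{n-1})$. Moreover,
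\[
\Ell_m(X)\cong\Z^{m+1}\quad(n\text{ even}),\qquad \Ell_m(X)\cong\Z^{2m+1}\quad(n\text{ odd}).
\]
\end{corollary}

\begin{proof}
The conditions are necessary. Assume that $A$ and $A'$ satisfy them. The $L^2$-kernels of $p(\pm\xi'+\nu D_t)$ have total dimension $m\operatorname{rank}E$, so $m\operatorname{rank}E=2\operatorname{rank}G$. After adding copies of $C_m$ we may thus assume that $A$ and $A'$ act between the same bundles. We have to show that $d=\chi(A')-\chi(A)$ vanishes.

Since $\ind_t\colon K(T^*X^\circ)\to\Z$ is an isomorphism, Proposition~\ref{index} gives $rd=0$. By the values listed above, an element of $K_{(m)}(V)$ is determined by its image in $K(V)$ and its restriction to the zero section. So $d$ maps to zero in $K_{(m)}(V)$. By \eqref{ladder}, it comes from an element $y\in K(V')$ which lies in the image of $K^{-1}(V)$.

For even $n$ we have $K^{-1}(V)=0$, and so $y=0$. For odd $n$, the element $y$ is a multiple of the Thom class of $V'=T^*S^{n-1}$. As the bundles of $A$ and $A'$ agree, $d$ maps to zero in $K_0(\Bb)$. The proof of Theorem~\ref{main} shows that $K(\overline{V'})\to K_0(\Bb)$ is injective. So $y$ restricts to zero on the zero section. The Euler class of an even-dimensional sphere has infinite order, and hence $y=0$.

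Finally, $K(V')$ and $K(\partial X)$ are both $\Z$ for even $n$ and both $\Z^2$ for odd $n$. The first map in the upper row of \eqref{ladder} vanishes, since its source is finite. The kernel of the last map is $\Z$ for odd $m$ and $0$ for even $m$. Theorem~\ref{main} now gives the stated groups.
\end{proof}

So on an even-dimensional ball the complete invariants are the index and the number of boundary conditions of each order. On other domains there are invariants which the usual symbol class does not detect.

\begin{example}
Let $X$ be the product of a circle, with angle $\theta$, and a ball of dimension $n-1\ge2$. On complex one-forms consider
\[
P_0=d^*d+dd^*,\qquad P_1=d^*d+e^{i\theta}dd^*,
\]
both with the boundary conditions $\iota_\nu u=0$ and $\iota_\nu du=0$. These problems are elliptic. Indeed, in the model problem on the half-line there are $n$ decaying solutions and $n$ conditions. For a solution satisfying the conditions, $d^*du$ and $dd^*u$ are orthogonal, so both vanish. Integration by parts gives $du=0$ and $d^*u=0$, and then $u=0$ by Lemma~\ref{bag}.

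The symbol of $P_1$ is $e^{i\theta}$ on the line $\C\xi$ and $1$ on its orthogonal complement. Its class in
\[
K(V/\pm)=K^{-1}(X\times\R P^{n-1})/K^{-1}(X)
\]
is $[e^{i\theta}]\cdot([L]-1)$, which has order $2^{\lfloor(n-1)/2\rfloor}$. The class of $P_0$ is zero. Both classes vanish in $K(T^*X)$, because $L$ becomes trivial on the sphere. Nevertheless, no choice of boundary conditions makes $P_0$ and $P_1$ stably homotopic as differential problems.
\end{example}

\appendix
\section{Triples and double mapping cylinders}

Let $\mathfrak C$, $\J_0$ and $\J_1$ be unital C$^*$-algebras, and let $\alpha\colon\J_0\to\mathfrak C$ and $\beta\colon\J_1\to\mathfrak C$ be homomorphisms with $\alpha(1)+\beta(1)=1$. A \emph{triple} $(e_0,e_1,x)$ consists of projections $e_i\in M_N(\J_i)$ and an isomorphism $x$ from the range of $\alpha(e_0)$ to that of $\beta(e_1)$. For $\mathfrak C=\SA$ these are the elliptic formal symbols. Let $\Phi(\mathfrak C)$ be the Grothendieck group of homotopy classes of triples, and let
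\[
M(\mathfrak C)=\{(a,h,b)\in\J_0\oplus C([0,1],\mathfrak C)\oplus\J_1: h(0)=\alpha(a),\ h(1)=\beta(b)\}.
\]
The following facts are standard; see \cite{Bl,K1} for the background.

\begin{lemma}\label{triples}
\begin{enumerate}
\item[(a)] Suppose that there is a triple $c$ whose projections are full in $\J_0$ and $\J_1$. Then $\Phi(\mathfrak C)\cong K_0(M(\mathfrak C))$, and every triple is, up to homotopy, a direct summand of a multiple of $c$.
\item[(b)] There is a cyclic exact sequence
\[
K_{i+1}(\mathfrak C)\to K_i(M(\mathfrak C))\to K_i(\J_0)\oplus K_i(\J_1)\xrightarrow{\alpha_*-\beta_*}K_i(\mathfrak C).
\]
\item[(c)] Let $0\to\B\to\Bb\to\SA\to0$ be exact, and let $\alpha,\beta$ map to $\Bb$. Then there is an exact sequence
\[
K_0(M(\Bb))\to K_0(M(\SA))\to K_0(\B)\to K_1(M(\Bb))\to K_1(M(\SA)),
\]
whose second map sends a triple to its relative class.
\end{enumerate}
\end{lemma}

\begin{proof}
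(a) A projection over $M(\mathfrak C)$ is a pair $e_0,e_1$ together with a path of projections from $\alpha(e_0)$ to $\beta(e_1)$. Transport along the path gives an isomorphism $x$, unique up to homotopy. Conversely, the polar part of $x$ defines a rotation from $\alpha(e_0)$ to $\beta(e_1)$. This identifies equivalence classes of projections with homotopy classes of triples.

The projection belonging to $c$ is full. Indeed, an irreducible representation of $M(\mathfrak C)$ factors either through $\J_0\oplus\J_1$, or through evaluation of $h$ at an interior point followed by a representation of $\mathfrak C$. In the first case it does not kill $c$, by assumption. In the second case, if it killed $c$, it would kill both $\alpha(1)$ and $\beta(1)$, whose sum is $1$. Both assertions of (a) follow from fullness.

(b) This is the six-term sequence of the ideal $C_0((0,1),\mathfrak C)\subset M(\mathfrak C)$.

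(c) Use the six-term sequence of
\[
0\longrightarrow C_0((0,1),\B)\longrightarrow M(\Bb)\longrightarrow M(\SA)\longrightarrow0 .
\]
To identify the connecting map, we pass by naturality to the cylinders for $\J_0=\J_1=\Bb$ and $\alpha=\beta=\mathrm{id}$. There $M(\Bb)$ is homotopy equivalent to $\Bb$, and $M(\SA)$ has the K-theory of the double $\Bb\times_{\SA}\Bb$, which is $K_*(\B)\oplus K_*(\Bb)$. The first component of a triple is by definition its relative class. By exactness, the connecting map kills the second summand and maps the first isomorphically onto $K_1(C_0((0,1),\B))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANS}{\sc J. Aastrup, R. Nest, E. Schrohe}. {\em Index theory for boundary value problems via continuous fields of C$^*$-algebras}. J. Funct. Anal. {\bf 257} (2009); arXiv:0812.0554.

\bibitem{A}{\sc M. F. Atiyah}. $K$-Theory. W. A. Benjamin, New York, 1967.

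\bibitem{AB1}{\sc M. F. Atiyah \& R. Bott}. {\em The index problem for manifolds with boundary}. Differential Analysis (Bombay, 1964), 175--186. Oxford University Press, 1964.

\bibitem{AB2}{\sc M. F. Atiyah \& R. Bott}. {\em On the periodicity theorem for complex vector bundles}. Acta Math. {\bf 112} (1964), 229--247.

\bibitem{Bl}{\sc B. Blackadar}. $K$-Theory for Operator Algebras. Cambridge University Press, 1998.

\bibitem{Bo}{\sc B. Bojarski}. {\em On the first boundary value problem for elliptic systems of second order in the plane}. Bull. Acad. Polon. Sci. {\bf 7} (1959), 565--570.

\bibitem{B}{\sc L. Boutet de Monvel}. {\em Boundary problems for pseudo-differential operators}. Acta Math. {\bf 126} (1971), 11--51.

\bibitem{C}{\sc J. Cuntz}. {\em $K$-theory and C$^*$-algebras}. Lecture Notes in Math. {\bf 1046}, 55--79. Springer, 1984.

\bibitem{Ge}{\sc I. M. Gelfand}. {\em On elliptic equations}. Russian Math. Surveys {\bf 15} (1960), no. 3, 113--123.

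\bibitem{Gi}{\sc P. B. Gilkey}. {\em The eta invariant of even order operators}. Lecture Notes in Math. {\bf 1410}, 202--211. Springer, 1989.

\bibitem{H}{\sc G. Higman}. {\em The units of group-rings}. Proc. London Math. Soc. (2) {\bf 46} (1940), 231--248.

\bibitem{I}{\sc N. V. Ivanov}. {\em The index of self-adjoint Shapiro--Lopatinskii boundary problems of order one}. arXiv:2207.09574.

\bibitem{K1}{\sc M. Karoubi}. $K$-Theory. An Introduction. Springer, Berlin, 1978.

\bibitem{K2}{\sc M. Karoubi}. {\em Equivariant $K$-theory of real vector spaces and real projective spaces}. Topology Appl. {\bf 122} (2002), 531--546.

\bibitem{Ka}{\sc G. G. Kasparov}. {\em The operator $K$-functor and extensions of C$^*$-algebras}. Math. USSR Izv. {\bf 16} (1981), 513--572.

\bibitem{MNS}{\sc S. T. Melo, R. Nest, E. Schrohe}. {\em C$^*$-structure and $K$-theory of Boutet de Monvel's algebra}. J. reine angew. Math. {\bf 561} (2003), 145--175.

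\bibitem{MSS}{\sc S. T. Melo, T. Schick, E. Schrohe}. {\em Families index for Boutet de Monvel operators}. M\"unster J. Math. {\bf 6} (2013); arXiv:1203.0482.

\bibitem{P}{\sc M. Prokhorova}. {\em Self-adjoint local boundary problems on compact surfaces. II. Family index}. arXiv:1809.04353.

\bibitem{SSS}{\sc A. Savin, B.-W. Schulze, B. Sternin}. {\em The homotopy classification and the index of boundary value problems for general elliptic operators}. Preprint, Universit\"at Potsdam, 1999.

\bibitem{SS}{\sc A. Savin \& B. Sternin}. {\em Elliptic operators in even subspaces}. Sb. Math. {\bf 190} (1999), 1195--1228.

\end{thebibliography}
\end{document}
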